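\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\pro}{\operatorname{pro}\text{-}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Discrete homotopy groups of warped cones and contractible superexpanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the discrete homotopy groups of the level sets of a warped cone in every degree and at every scale. For an arbitrary action on a compact metric space they form the homotopy pro-groups of an explicit space built from the orbit relation, and for analytic actions they eventually equal its homotopy groups. We answer a question of Vigolo by showing that the limit of the discrete fundamental groups is not a coarse invariant of sequences of level sets. We also construct superexpanders that are contractible at every scale.
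\end{abstract}

\maketitle

\section{Introduction}

Warped cones, introduced by Roe \cite{Roe}, turn a group action into a problem in coarse geometry. Let $S$ be a finite set of homeomorphisms of a compact metric space $(X,d)$, generating a group $\Gamma$. For $t\geq1$, the \emph{level set} $(X,\delta^t)$ is $X$ with the largest metric such that $\delta^t\leq td$ and $\delta^t(x,sx)\leq1$ for $s\in S$. Suitable actions with a spectral gap yield expanders and superexpanders in this way.

\subsection{Discrete fundamental groups}
The discrete homotopy groups $\pi_{k,\theta}$ of \cite{BKLW,BCW} are defined using grids with steps of size at most $\theta$ in place of continuous maps. Vigolo \cite[Theorem 7.1]{Vig} computed $\pi_{1,\theta}(X,\delta^t)$ for integral $\theta$ and large $t$, when $X$ is geodesic and semi-locally simply connected. The result is independent of $t$ and is an explicit quotient of $\pi_1(X)\rtimes F_S$. Fisher, Nguyen and van Limbeek \cite{FNvL} independently treated free isometric actions on manifolds.

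Vigolo deduced that simply connected superexpanders exist. He also showed that the direct limit $\pi_{1,\infty}$ of these groups, as $\theta\to\infty$, is a coarse invariant provided that it is attained at a finite scale \cite[Theorem 8.10]{Vig}. He asked whether this proviso is needed \cite[Remark 8.12]{Vig}.

\subsection{Main results}
Put
\[
R_n=\{(x,\gamma x)\mid x\in X,\ |\gamma|\leq n\}.
\]
Consider the maps $\{0,1\}^p\to X$ that send every edge of the cube to a pair in $R_n$, topologised as a subspace of $X^{2^p}$. Gluing in one $p$-cube for each such map gives a space $B_n$ whose skeleta $B_n^m$ are compact and metrisable. It depends on the homeomorphisms in $S$, but not on $d$ or $t$.

We call the action \emph{tame} if $X$ is a compact subspace of some $\RR^N$ and $X$, $d$ and the elements of $S$ are definable in one o-minimal expansion of the real field. Actions by analytic diffeomorphisms on closed analytic Riemannian manifolds are tame, because the distance is subanalytic \cite{Tamm}.

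\begin{thm}\label{thm:main}
Let $k\geq1$, $\theta>0$ and $n=\lfloor\theta\rfloor$.
\begin{enumerate}
\item[(a)] For every action on a compact metric space, the inverse system $\bigl(\pi_{k,\theta}(X,\delta^t)\bigr)_{t\geq1}$ is pro-isomorphic to $\pro\pi_k(B_n^{k+1})$.
\item[(b)] If the action is tame, there is $t_0$ such that
\[
\pi_{k,\theta}(X,\delta^t)\cong\pi_k(B_n)\qquad\text{for all }t\geq t_0,
\]
compatibly with changes of $t$ and $\theta$.
\item[(c)] There is a $C^\infty$ diffeomorphism of $[0,1]$ for which, when $k=2$ and $\theta\geq1$, the system in \textup{(a)} is not pro-isomorphic to a constant one.
\end{enumerate}
\end{thm}

By (c), the independence of $t$ that holds in degree one fails in degree two, even for smooth actions. Pro-groups are therefore unavoidable in (a). For free actions the answer is particularly simple.

\begin{cor}\label{cor:free}
If $\Gamma$ acts freely and tamely, $k\geq2$ and $\theta\geq1$, then for all large $t$
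\[
\pi_{k,\theta}(X,\delta^t)\cong\pi_k(X)\times\pi_{k,\theta}(\Gamma).
\]
For every free action on a compact ANR, the inverse system on the left is pro-isomorphic to the group on the right.
\end{cor}

Our second result answers Vigolo's question in the negative, already for actions of $\ZZ$ on a closed manifold.

\begin{thm}\label{thm:counter}
There are a closed Riemannian $6$-manifold $N$, a homeomorphism $f$ and a smooth diffeomorphism $g$ of $N$, and sequences $t_j,t_j'\to\infty$, such that $(N,\delta_f^{t_j})$ and $(N,\delta_g^{t'_j})$ are uniformly quasi-isometric but $\pi_{1,\infty}(f)\not\cong\pi_{1,\infty}(g)$.
\end{thm}

Finally, we strengthen simple connectivity of superexpanders to contractibility. In fact, expansion places no restriction on discrete homotopy groups.

\begin{thm}\label{thm:exp}
Let $(L_i)$ be finite connected graphs of uniformly bounded degree. There is a superexpander $(G_i)$ with isometric inclusions $L_i\subset G_i$ that, for every $i$ and every scale $\theta\geq1$, induce isomorphisms on all the groups $\pi_{k,\theta}$ and homotopy equivalences of Rips complexes.

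In particular, there is a superexpander whose Rips complexes are contractible and whose discrete homotopy groups vanish at every scale $\theta\geq1$. It can be chosen uniformly quasi-isometric to a sequence of level sets of a warped cone.
\end{thm}

\begin{rmk}
We do not know whether $f$ in Theorem~\ref{thm:counter} can be made smooth. The warped cone in Theorem~\ref{thm:exp} has a totally disconnected base, and we do not know an example coming from a smooth action on a manifold.
\end{rmk}

\subsection{Earlier work}
We are not aware of a previous computation of higher discrete homotopy groups of warped cones. For unwarped spaces, the degree one case of (a) is close to \cite{Vig2}, and coarse homotopy is related to shape theory in \cite{Lan}.

Theorem~\ref{thm:main} rests on the cubical model of Carranza and Kapulkin \cite{CK}. The device of comparing a topological object with its discrete version through an auxiliary simplicial direction is borrowed from \cite{GRW}; see \cite{Gil} for a related comparison for Rips complexes. The proof of Theorem~\ref{thm:counter} uses approximation by conjugation \cite{AK} and perturbations in the style of \cite{OU}. Non-conjugate actions with quasi-isometric level sets appear in \cite{Saw}. Theorem~\ref{thm:exp} combines Oppenheim's superexpanders \cite{Opp} with dismantlability \cite{NW}, through a telescope resembling the horoballs of \cite{GM}.

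\subsection{Organisation of the paper}
Section~\ref{sec:prelim} collects the background and Section~\ref{sec:discr} proves the comparison lemma. Theorem~\ref{thm:main} and its consequences are proved in Section~\ref{sec:comp}. Sections~\ref{sec:limit} and~\ref{sec:exp} prove Theorems~\ref{thm:counter} and~\ref{thm:exp}, and can be read independently of Sections~\ref{sec:discr} and~\ref{sec:comp}.

\section{Conventions and preliminaries}\label{sec:prelim}

\subsection{Warped metrics}
A \emph{chain} from $x$ to $y$ with $m$ jumps is a sequence $x=x_0,y_0,\dots,x_m,y_m=y$ in which $x_i=s_iy_{i-1}$ with $s_i\in S^{\pm1}$. The distance $\delta^t(x,y)$ is the minimum of $m+t\sum_i d(x_i,y_i)$ over all such chains.

Fix $\theta>0$, and put $n=\lfloor\theta\rfloor$ and $E_t=\{(x,y)\mid\delta^t(x,y)\leq\theta\}$. For $\epsilon\in[0,1]$, let $Z_\epsilon$ be the set of pairs joined by a chain with $m\leq n$ jumps and $\sum_i d(x_i,y_i)\leq(\theta-m)\epsilon$. Then $Z_\epsilon$ increases with $\epsilon$, the set $\{(z,\epsilon)\mid z\in Z_\epsilon\}$ is compact, and
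\[
Z_{1/t}=E_t,\qquad Z_0=R_n.
\]
Thus the compact sets $E_t$ decrease to $R_n$. Moreover, $E_t$ contains all pairs at $d$-distance at most $\theta/t$.

\subsection{Discrete homotopy groups}
A \emph{graph} is a set with a reflexive symmetric relation $\sim$, called adjacency. Graph maps preserve adjacency, and subgraphs need not be induced. For a graph $G$ with a base point, consider the graph maps from the grid $\ZZ^k$ to $G$ that equal the base point outside a finite set. The group $A_k(G)$ is their quotient by the equivalence relation generated by pointwise adjacency.

For a metric space, $\pi_{k,\theta}$ is $A_k$ of the graph in which points at distance at most $\theta$ are adjacent. In particular, $\pi_{k,\theta}(X,\delta^t)=A_k(X,E_t)$. Base points are fixed and omitted from the notation.

\subsection{Realisations}
A \emph{topological graph} $G$ is a graph whose vertex set is a metrisable space. We write $G^\disc$ for the same graph with the discrete topology. Let $C_p(G)$ be the space of graph maps from the Hamming cube $\{0,1\}^p$ to $G$. With the faces, projections and connections used in \cite{CK}, these form a cubical space. Its geometric realisation is $|G|$, a quotient of $\bigsqcup_pC_p(G)\times[0,1]^p$, and its $m$-skeleton is $|G|^m$. By definition, $B_n=|(X,R_n)|$.

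We also use the homotopy invariant realisation $\|G\|$ of the cubical space $p\mapsto|\Sing C_p(G)|$. For discrete graphs the two realisations agree.

\begin{thm}[Carranza--Kapulkin \cite{CK}]\label{thm:CK}
For every based graph $G$ and every $k\geq1$ there is a natural isomorphism $A_k(G)\cong\pi_k|G^\disc|$.
\end{thm}

Let $D_p(G)\subset C_p(G)$ consist of the degenerate cubes, connections included. Every point of $|G|$ is uniquely represented by a non-degenerate cube and an interior point of that cube. The $m$-skeleton arises from the previous one by attaching $C_m\times[0,1]^m$ along $C_m\times\partial[0,1]^m\cup D_m\times[0,1]^m$. We use the following standard consequences of this filtration, the gluing lemma and the adjunction theorem for ANRs.
\begin{enumerate}
\item[(R1)] If a map of cubical objects in simplicial sets is a weak equivalence in cubical degrees $p\leq m$, its realisation is an isomorphism on $\pi_k$ for $k<m$.
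\item[(R2)] If all the spaces $C_p(G)$ and $D_p(G)$ are compact ANRs, then so are the skeleta $|G|^m$, and $\pi_k\|G\|\cong\pi_k|G|\cong\pi_k|G|^{k+1}$ naturally.
\end{enumerate}
Two continuous graph maps $u,v\colon G\to G'$ that are pointwise adjacent induce maps $C_p(G)\to C_{p+1}(G')$, $c\mapsto(uc,vc)$. These assemble to a homotopy between $\|u\|$ and $\|v\|$.

\subsection{Pro-groups}
We refer to \cite{MS}. A level morphism of towers of groups $(A_j)\to(A'_j)$ is a pro-isomorphism if and only if for each $j$ there are $j'\geq j$ and a homomorphism $A'_{j'}\to A_j$ making both resulting triangles commute. If a pointed compact space $Y$ is an inverse limit of compact ANRs $Y_j$, for instance a decreasing intersection, then $\pro\pi_k(Y)$ is the tower $(\pi_kY_j)$. Up to pro-isomorphism it depends only on $Y$. It is the constant system $\pi_k(Y)$ if $Y$ is an ANR.

\section{Discretisations of topological graphs}\label{sec:discr}

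The next lemma says that the topology on the vertex set is invisible when nearby vertices are adjacent. It also allows cubes to be approximated by those of another graph.

\begin{lem}\label{lem:discr}
Let $G''$ be a topological graph on a metric space, and let $G,G'$ be subgraphs containing the base point. Suppose that, for some $k\geq1$ and $\epsilon>0$:
\begin{enumerate}
\item[(i)] vertices of $G$ at distance less than $2\epsilon$ are adjacent in $G$, and vertices of $G''$ at distance less than $\epsilon$ are adjacent in $G''$;
\item[(ii)] every cube of $G'$ of dimension at most $k+1$ is at uniform distance less than $\epsilon$ from a cube of $G$.
\end{enumerate}
Then there is a homomorphism $\kappa\colon\pi_k\|G'\|\to\pi_k\|G^\disc\|$ such that the composites
\[
\pi_k\|G'\|\xrightarrow{\kappa}\pi_k\|G^\disc\|\to\pi_k\|G''\|,\qquad
\pi_k\|K^\disc\|\to\pi_k\|G'\|\xrightarrow{\kappa}\pi_k\|G^\disc\|
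\]
are induced by the inclusions, for every based common subgraph $K$ of $G$ and $G'$.
\end{lem}

\begin{proof}
For $F\in\{G',G''\}$ and $q\geq0$, let $W_q(F)$ be the topological graph with vertex set
\[
\{(x,y_0,\dots,y_q)\in F\times(G^\disc)^{q+1}\mid d(x,y_i)<\epsilon\text{ for all }i\}.
\]
Two vertices are adjacent if they are adjacent in every coordinate. Deleting and repeating the $y_i$ makes $W_\bullet(F)$ a simplicial object, augmented to $F$ by the coordinate $x$. Let $\mathcal W(F)$ be the realisation of $q\mapsto\|W_q(F)\|$.

Fix $p\leq k+1$. For $y\in C_p(G)$, the cubes of $G'$ at uniform distance less than $\epsilon$ from $y$ form an open subset of $C_p(G')$. By (ii) these subsets cover, and $C_p(W_\bullet(G'))$ is exactly the \v Cech nerve of this cover. The homotopy colimit of the \v Cech nerve of an open cover is weakly equivalent to the space \cite[Theorem 2.1]{DI}. The realisations in $p$ and $q$ commute, so (R1) shows that $\mathcal W(G')\to\|G'\|$ is an isomorphism on $\pi_k$.

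Now fix $q$. The diagonal $\Delta\colon G^\disc\to W_q(G'')$, $y\mapsto(y,y,\dots,y)$, is a continuous graph map, and the coordinate $y_0$ is a continuous left inverse. The other composite sends $(x,y_0,\dots,y_q)$ to $(y_0,y_0,\dots,y_0)$. It is pointwise adjacent to the identity by (i), since $d(x,y_0)<\epsilon$ and $d(y_i,y_0)<2\epsilon$. Hence $\|\Delta\|$ is a homotopy equivalence. The diagonals commute with the simplicial operators, so $\|G^\disc\|\to\mathcal W(G'')$ is a weak equivalence.

Define $\kappa$ as the composite
\[
\pi_k\|G'\|\xleftarrow{\ \cong\ }\pi_k\mathcal W(G')\longrightarrow\pi_k\mathcal W(G'')\xleftarrow{\ \cong\ }\pi_k\|G^\disc\|.
\]
The first assertion holds because $\Delta$ followed by the augmentation is the inclusion $G^\disc\to G''$. The second holds because the restriction of $\Delta$ to $K^\disc$ factors through $W_\bullet(G')$.
\end{proof}

Taking all four graphs equal to $(X,E_t)$ and applying Theorem~\ref{thm:CK}, we obtain the following.

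\begin{cor}\label{cor:top}
For all $t,\theta,k$ there is a natural isomorphism $\pi_{k,\theta}(X,\delta^t)\cong\pi_k\|(X,E_t)\|$.
\end{cor}

\section{Computing the discrete homotopy groups of warped cones}\label{sec:comp}

\subsection{Arbitrary actions}
We approximate the orbit graph $(X,R_n)$ from outside by graphs with good local topology.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Embed $X$ isometrically in a Banach space, and let $Q$ be its closed convex hull, which is compact. Give $Q\times Q$ the maximum metric and put $\eta_j=10^{-j}$. Choose a finite $\eta_j$-dense subset of $X$ and a finite symmetric $\eta_j$-dense subset of $R_n$. The vertices of $G_j$ are the points of $Q$ at distance at most $2\eta_j$ from the first set. Two vertices are adjacent if they form a pair at distance at most $5\eta_j$ from the second.

The graphs $G_j$ are compact and decrease to $(X,R_n)$. Vertices of $G_j$ at distance less than $\eta_j$ are adjacent. The relation of $G_j$ contains a neighbourhood of $R_n$ in $X\times X$, so we may choose an increasing sequence $t_j\to\infty$ with $(X,E_{t_j})\subset G_j$.

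The spaces $C_p(G_j)$ and $D_p(G_j)$ are finite unions of compact convex sets, and hence ANRs. By (R2), the spaces $|G_j|^{k+1}$ are compact ANRs. The unique representation of points by non-degenerate cubes shows that they are nested, with intersection $B_n^{k+1}$. Therefore
\[
\pro\pi_k(B_n^{k+1})=\bigl(\pi_k\|G_j\|\bigr)_j.
\]
By Theorem~\ref{thm:CK}, the inclusions give a level morphism
\[
\pi_{k,\theta}(X,\delta^{t_j})=\pi_k\|(X,E_{t_j})^\disc\|\longrightarrow\pi_k\|G_j\|.
\]

Fix $j$, and put $G=(X,E_{t_j})$ and $G''=G_j$. Condition (i) of Lemma~\ref{lem:discr} holds for some $\epsilon>0$. As $j'\to\infty$, the compact sets $C_p(G_{j'})$ decrease to $C_p(X,R_n)\subset C_p(G)$. Hence (ii) holds for $G'=G_{j'}$ once $j'$ is large. The lemma, with $K=(X,E_{t_{j'}})$, gives precisely the homomorphism required for the level morphism to be a pro-isomorphism.
\end{proof}

\subsection{Tame actions}
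We use two facts from o-minimal geometry \cite[Chapter 4]{Cos}. Compact definable sets are triangulable. Moreover, a continuous definable real function on such a set is affine on the simplices of a suitable triangulation.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix $p\leq k+1$. The set
\[
Y=\{(c,\epsilon)\mid\epsilon\in[0,1],\ c\in C_p(X,Z_\epsilon)\}
\]
is compact and definable. Triangulate it so that the coordinate $\epsilon$, which we denote by $h$, is affine on simplices. If $\epsilon$ is smaller than every positive value of $h$ at a vertex, then $h^{-1}[0,\epsilon]$ deformation retracts to $h^{-1}(0)=C_p(X,R_n)$. Since the relations $Z_\epsilon$ increase, pushing the last coordinate up also deformation retracts $h^{-1}[0,\epsilon]$ to $h^{-1}(\epsilon)=C_p(X,Z_\epsilon)$.

Consequently the inclusions $C_p(X,R_n)\to C_p(X,E_t)$, for $p\leq k+1$, are homotopy equivalences for all large $t$. The spaces $C_p(X,R_n)$ and $D_p(X,R_n)$ are compact and definable, so they are ANRs. Corollary~\ref{cor:top}, (R1) and (R2) now give
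\[
\pi_{k,\theta}(X,\delta^t)\cong\pi_k\|(X,E_t)\|\cong\pi_k\|(X,R_n)\|\cong\pi_k(B_n).
\]
All these maps are natural under inclusions of relations, which gives the compatibility. Note also that $t_0$ does not depend on the base point.
\end{proof}

\subsection{Free actions}
Let $\Gamma[n]$ be the graph on $\Gamma$ in which $\gamma\sim\gamma'$ when $|\gamma'\gamma^{-1}|\leq n$. Right translation permutes the cells of $|\Gamma[n]|$ freely, with finitely many orbits in each dimension.

\begin{proof}[Proof of Corollary~\ref{cor:free}]
For a free action, every cube of $(X,R_n)$ has the form $v\mapsto c(v)x$ with $c\in C_p(\Gamma[n])$. The pair $(x,c)$ is unique up to replacing it by $(\gamma x,c\gamma^{-1})$. Hence
\[
B_n=\bigl(X\times|\Gamma[n]|\bigr)/\Gamma,
\]
and the quotient map is a covering. For $k\geq2$, Theorem~\ref{thm:CK} gives $\pi_k(B_n)\cong\pi_k(X)\times\pi_{k,\theta}(\Gamma)$. The first claim follows from Theorem~\ref{thm:main}(b).

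The spaces $C_p(X,R_n)$ and $D_p(X,R_n)$ are finite disjoint unions of copies of $X$. If $X$ is an ANR, the second claim therefore follows from (R2) and Theorem~\ref{thm:main}(a).
\end{proof}

If $S$ is a free basis of $\Gamma$, then $\pi_{k,\theta}(\Gamma)=0$ for all $k\geq1$ and $\theta\geq1$. Indeed, moving every element one step towards the identity is $1$-Lipschitz, and iterating this map contracts any finite grid. This gives new coarse invariants.

\begin{cor}
Consider free tame actions of finitely generated free groups on connected spaces $X$ and $Y$. If two sequences of level sets, with parameters tending to infinity, are uniformly quasi-isometric, then $\pi_k(X)\cong\pi_k(Y)$ for all $k\geq2$.
\end{cor}

\begin{proof}
Changing generators is uniformly bi-Lipschitz on level sets, so we may use free bases. At any finitely many scales $\theta\geq1$, and for large parameters, the discrete homotopy groups are $\pi_k(X)$ and $\pi_k(Y)$ respectively, and the change-of-scale maps are isomorphisms. A quasi-isometry and a quasi-inverse induce homomorphisms, at suitably increasing scales,
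\[
\pi_k(X)\to\pi_k(Y)\to\pi_k(X)\to\pi_k(Y).
\]
Up to a change of base point, both consecutive composites are change-of-scale maps. Hence all three homomorphisms are isomorphisms.
\end{proof}

\subsection{Failure of stabilisation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $s$ be the time-one map of a smooth vector field on $[0,1]$ that vanishes exactly at $0$ and at the points $1/i$. Let $I$ be a closed interval between consecutive zeros. The action on the interior of $I$ is free. As above, the part of $B_n^3$ over $I$ is $(I\times|\ZZ[n]|^3)/\ZZ$ with each of its two boundary copies of $K=|\ZZ[n]|^3/\ZZ$ collapsed to a point. An oriented interval bundle is trivial, so this part is the suspension $\Sigma K$.

The complex $K$ is finite and connected, and $\pi_1(K)=\ZZ$ because $\pi_{1,\theta}(\ZZ)=0$. The part $Y_J$ of $B_n^3$ over $[1/(J+1),1]$ is therefore a chain of $J$ copies of $\Sigma K$. It is a simply connected compact ANR with $\pi_2(Y_J)=H_2(Y_J)=\ZZ^J$.

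The equivariant retractions $x\mapsto\max\{x,1/(J+1)\}$ exhibit $B_n^3$ as the inverse limit of the $Y_J$. Thus $\pro\pi_2(B_n^3)$ is the tower of projections $\ZZ\leftarrow\ZZ^2\leftarrow\ZZ^3\leftarrow\cdots$. A tower of surjections is pro-isomorphic to a constant one only if the surjections are eventually isomorphisms. The claim follows from (a).
\end{proof}

\section{Limits of discrete fundamental groups are not coarse invariants}\label{sec:limit}

Let $f$ be a homeomorphism of a closed connected Riemannian manifold $N$ that fixes the base point $x_0$. Taking the auxiliary path in \cite[Theorem 8.5]{Vig} to be constant, that theorem reads
\begin{equation}\label{eq:vig}
\pi_{1,\infty}(f)\cong\pi_1(N,x_0)\big/\nc{[\beta\cdot(f^m\circ\beta)^{-1}]},
\end{equation}
where $m\in\ZZ$ and $\beta$ ranges over the paths from $x_0$ to a fixed point of $f^m$. In particular, this group is invariant under topological conjugacy.

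We first construct two diffeomorphisms that are approximately conjugate but have different groups \eqref{eq:vig}. We then show that, after one topological conjugation, the approximate conjugacies become uniform quasi-isometries.

\subsection{A family of groups}
Let
\[
\Lambda=\langle e,u,a\mid ueu^{-1}=e^2,\ ea=ae\rangle,\qquad P=\Lambda*\langle b\rangle.
\]
For $i\geq1$ put $a_i=u^iau^{-i}$ and $r_i=[a_i,b]$. Let $\sigma$ be the automorphism of $P$ that fixes $\Lambda$ and sends $b$ to $ebe^{-1}$. Then $\sigma^m(r_i)$ is conjugate to $[e^{-m}a_ie^m,b]$. Since $a_i$ commutes with $u^ieu^{-i}=e^{2^i}$, the element $e^{-m}a_ie^m$ depends only on $m$ modulo $2^i$. For a $2$-adic integer $z$ we may therefore define
\[
P_z=P\big/\nc{[e^{-z}a_ie^z,b]\mid i\geq1}.
\]

\begin{lem}\label{lem:groups}
There is $z\in4\ZZ_2$ with $P_z\not\cong P_0$.
\end{lem}

\begin{proof}
The group $P_z$ is the HNN extension of $\Lambda$ in which $b$ centralises $C_z=\langle e^{-z}a_ie^z\mid i\geq1\rangle$. By Britton's lemma, $C_z$ is exactly the set of elements of $\Lambda$ that commute with $b$ in $P_z$. Hence the kernel of $P\to P_z$ determines $C_z$.

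Let $B=\langle e,u\mid ueu^{-1}=e^2\rangle=\ZZ[\frac12]\rtimes\ZZ$. Map $\Lambda$ to $\ZZ[B/\langle e\rangle]\rtimes B$ by the identity on $B$, sending $a$ to the basis vector of the trivial coset. The image of $C_z$ is spanned by the basis vectors $e^{-z}u^i\langle e\rangle$, and such a coset determines both $i$ and $z$ modulo $2^i$. So distinct values of $z$ give distinct kernels. There are only countably many homomorphisms $P\to P_0$, and the lemma follows.
\end{proof}

Fix such an element $z=\sum_{l\geq1}z_l2^{l+1}$, with $z_l\in\{0,1\}$.

\subsection{Approximately conjugate diffeomorphisms}

\begin{lem}\label{lem:approx}
There are a closed Riemannian $6$-manifold $(N,d)$, diffeomorphisms $f_0,g,h_1,h_2,\dots$ of $N$, and numbers $0<\epsilon_l\leq1/l$ such that:
\begin{enumerate}
\item[(i)] $\pi_{1,\infty}(f_0)\cong P_0$ and $\pi_{1,\infty}(g)\cong P_z$;
\item[(ii)] the fixed set of $f_0$ is nowhere dense;
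\item[(iii)] $d(h_lf_0h_l^{-1}x,gx)\leq\epsilon_l$ and $d(h_lx,h_ly)\geq l\epsilon_l\,d(x,y)$ for all $x,y,l$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a closed oriented smooth $4$-manifold $M_\Lambda$ with fundamental group $\Lambda$, and put $M=M_\Lambda\#(S^1\times S^3)$, so that $\pi_1(M)=P$. Sliding the second summand around $e$ gives an orientation-preserving diffeomorphism $\phi$ that acts on free homotopy classes of loops as $\sigma$ does.

Choose pairwise disjoint smoothly embedded tubes $\iota_i\colon(\RR/\ZZ)\times D^3\to M$ whose cores represent the $r_i$. This can be done inductively, because any loop can be homotoped off finitely many tubes.

The map $\phi^{2^l}$ preserves the free homotopy classes of the first $l$ cores. In dimension four, homotopic embeddings of a finite union of circles are ambient isotopic. By uniqueness of tubular neighbourhoods, $\phi^{2^l}$ is thus isotopic to a diffeomorphism $w$ with
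\[
w\iota_i(x,y)=\iota_i(x,T_i(x)y)\qquad(i\leq l),
\]
where each $T_i$ is a loop in $\mathrm{SO}(3)$. The loops $T_i^2$ are null-homotopic. Hence $w^2$ is isotopic to a diffeomorphism $\phi_l$ that is the identity on the first $l$ tubes. It acts on free homotopy classes as $\sigma^{2^{l+1}}$.

Put $h_l=\phi_1^{z_1}\circ\dots\circ\phi_l^{z_l}$ and $\iota_i'=h_i\iota_i$. Then $\iota_i'=h_l\iota_i$ for all $l\geq i$, so the tubes $\iota_i'$ are pairwise disjoint. The core of $\iota'_i$ represents the conjugacy class of $[e^{-z}a_ie^z,b]$.

Give $M$ a Riemannian metric, let $N=M\times S^2$, and also write $h_l$ for $h_l\times\mathrm{id}$. Choose $\epsilon_l\leq1/l$ small enough for the second inequality in (iii).

Let $\chi$ be a smooth function compactly supported in the interior of $D^3$, with $\chi(0)=1$. Let $V_i$ and $V_i'$ be the vector fields $\chi(y)\partial_x$ in the tubes $\iota_i$ and $\iota_i'$. Choose positive integers $m_i$ so large that $\sum V_i/m_i$ and $\sum V_i'/m_i$ converge in $C^\infty$ and
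\[
\bigl(\|(h_l)_*V_i\|_\infty+\|V_i'\|_\infty\bigr)/m_i\leq2^{-i}\epsilon_l\qquad\text{for all }l<i.
\]
Let $s$ and $s'$ be the time-one maps of these two sums. The maps $h_lsh_l^{-1}$ and $s'$ agree on the tubes $\iota_1',\dots,\iota'_l$. Elsewhere their displacements add up to at most $\epsilon_l$. With $\tau$ a reflection of $S^2$, the maps $f_0=s\times\tau$ and $g=s'\times\tau$ therefore satisfy (ii) and (iii).

It remains to apply \eqref{eq:vig}, at a base point where the vector field vanishes and $\tau$ is fixed. The sphere is simply connected and $\tau$ has fixed points, so only $s$ matters in computing $\pi_{1,\infty}(f_0)$. Using the flow as a homotopy, we see that $\beta\cdot(s^m\circ\beta)^{-1}$ is conjugate to the inverse of the closed trajectory of $\beta(1)$ over time $m$. Such a trajectory is constant or represents a power of some $r_i$. The core of the $i$-th tube, over time $m_i$, represents $r_i$ itself. Thus $\pi_{1,\infty}(f_0)\cong P_0$, and in the same way $\pi_{1,\infty}(g)\cong P_z$.
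\end{proof}

\subsection{Prescribing level sets}
For a metric $\rho$ on $N$, let $W(\rho)$ be its warping by $f_0$.

\begin{lem}\label{lem:flex}
Let $(N,d)$ be a closed connected Riemannian manifold of dimension at least three, and let $f_0$ be a homeomorphism with nowhere dense fixed set. Let $\rho_l\geq l\,d$ be Riemannian distances on $N$. Then there are a topological conjugate $f$ of $f_0$ and sequences $t_j,l_j\to\infty$ such that $(N,\delta_f^{t_j})$ and $(N,W(\rho_{l_j}))$ are uniformly quasi-isometric.
\end{lem}

\begin{proof}
For a homeomorphism $H$, let $d_H(x,y)=d(Hx,Hy)$. This is a geodesic metric, and $H$ is an isometry from $(N,W(td_H))$ to the level set of $Hf_0H^{-1}$ at $t$. Subdividing the segments of a chain gives the following, for $\rho$ geodesic and $C\geq1$:
\begin{equation}\label{eq:crit}
\begin{gathered}
\text{if $\rho(x,y)\leq1$ implies $W(\rho')(x,y)\leq C$,}\\
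\text{then $W(\rho')\leq2C\,W(\rho)+C$.}
\end{gathered}
\end{equation}
Give the homeomorphism group of $N$ the complete metric $\sup d(Hx,H'x)+\sup d(H^{-1}x,H'^{-1}x)$.

\emph{Claim.} Given $H$, there are $H'$ arbitrarily close to $H$, and arbitrarily large $t$ and $l$, such that the identity is a quasi-isometry between $W(td_{H'})$ and $W(\rho_l)$ with absolute constants.

Choose $l$ so large that $H\psi$ is as close to $H$ as required whenever the homeomorphism $\psi$ moves points by $\rho_l$-distance at most $4$. Write $\rho=\rho_l$. Choose $t$ large enough that $td_H(x,y)\leq1$ implies $\rho(x,y)\leq1$. Take a finite cover $\mathcal U$ of $N$ by non-empty open sets of $td_H$-diameter at most $1$.

For each ordered pair $U,U'\in\mathcal U$ with $\rho(U,U')\leq1$, choose $v,v'\in U$ and $w\in U'$ such that $f_0v$ and $f_0v'$ lie in a common member of $\mathcal U$. It suffices to take $v'$ close to $v$. Since non-fixed points are dense, we may arrange that all the points $v,v',w,f_0v,f_0v'$, over all pairs, are distinct.

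We have $\rho(v',w)\leq3$. By general position, the points $v'$ can be joined to the corresponding points $w$ by pairwise disjoint arcs of $\rho$-length less than $4$ that avoid the other chosen points. Pushing along thin neighbourhoods of these arcs gives a homeomorphism $\psi$ that moves points by $\rho$-distance at most $4$, sends each $v'$ to $w$, and fixes each $v$, $f_0v$ and $f_0v'$. Put $H'=H\psi$.

If $td_{H'}(x,y)\leq1$, then $\rho(\psi x,\psi y)\leq1$, and so $\rho(x,y)\leq9$. Conversely, suppose that $\rho(\psi x,\psi y)\leq1$, with $\psi x\in U$ and $\psi y\in U'$. Every step of
\[
x,\quad v,\quad f_0v,\quad f_0v',\quad v',\quad y
\]
has $W(td_{H'})$-length at most $1$, so $W(td_{H'})(x,y)\leq5$. If now $\rho(x,y)\leq1$, then $\rho(\psi x,\psi y)\leq9$. Dividing a geodesic from $\psi x$ to $\psi y$ into nine pieces gives $W(td_{H'})(x,y)\leq45$. The claim follows from \eqref{eq:crit}.

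Apply the claim repeatedly to obtain $H_j$ and increasing sequences $t_j,l_j\to\infty$, with $H_{j+1}$ at distance at most $2^{-j}/t_j$ from $H_j$ for $j\geq1$. The $H_j$ converge to a homeomorphism $H$ at distance at most $1/t_j$ from $H_j$. Hence $|t_jd_H-t_jd_{H_j}|\leq2$. By \eqref{eq:crit}, the metrics $W(t_jd_H)$ and $W(t_jd_{H_j})$ are uniformly quasi-isometric. Take $f=Hf_0H^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take the data of Lemma~\ref{lem:approx}, and put $\rho_l(x,y)=d(h_lx,h_ly)/\epsilon_l$, so that $\rho_l\geq l\,d$. The map $h_l$ is an isometry from $(N,W(\rho_l))$ to the level set of $h_lf_0h_l^{-1}$ at $1/\epsilon_l$. At that level, a jump by $h_lf_0h_l^{-1}$ and a jump by $g$ end at most one unit apart. So this level set is $2$-bi-Lipschitz equivalent to $(N,\delta_g^{1/\epsilon_l})$.

Lemma~\ref{lem:flex} now supplies a conjugate $f$ of $f_0$ and the required uniform quasi-isometries, with $t_j'=1/\epsilon_{l_j}$. Finally,
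\[
\pi_{1,\infty}(f)\cong P_0\not\cong P_z\cong\pi_{1,\infty}(g).\qedhere
\]
\end{proof}

\section{Contractible superexpanders}\label{sec:exp}

For a map $\varphi$ from a finite graph to a Banach space, let $\mathcal E(\varphi)$ be the sum of $\|\varphi(v)-\varphi(w)\|^2$ over the edges. Consider a sequence of finite connected graphs of uniformly bounded degree whose sizes tend to infinity. It is a \emph{superexpander} if for every uniformly convex Banach space $Y$ there is $C$ such that
\begin{equation}\label{eq:poincare}
\inf_{y\in Y}\sum_v\|\varphi(v)-y\|^2\leq C\,\mathcal E(\varphi)
\end{equation}
for every map $\varphi$ from one of the graphs to $Y$. Oppenheim \cite{Opp} proved that the Cayley graphs of the groups $\mathrm{SL}_3(\ZZ/m\ZZ)$, with respect to the twelve elementary matrices $e_{ab}(\pm1)$, form a superexpander.

\subsection{The construction}
Let $D$ bound the degrees of the $L_i$, and fix a prime $q\geq4(D+1)$. Let $H_j$ be the Cayley graph of $\mathrm{SL}_3(\ZZ/q^j\ZZ)$, with $h\sim e_{ab}(\pm1)h$, and let $H_0$ be a point. Reduction gives graph maps $\pi\colon H_{j+1}\to H_j$ whose fibres have between $q$ and $q^8$ elements.

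The \emph{telescope} $T$ has vertex set $\bigsqcup_jH_j$ and contains the edges of every $H_j$. In addition, $h\in H_{j+1}$ is adjacent to $h'\in H_j$ whenever $\pi(h)\sim h'$ in $H_j$; recall that adjacency is reflexive. The graph $T$ has bounded degree. We call $j$ the level of $h\in H_j$.

Let $L$ be one of the $L_i$. Choose a root $o\in L$, write $|x|=d(o,x)$, and choose $m\geq\max_x|x|$. Define $G$ by
\[
V(G)=\{(x,h)\mid x\in L,\ h\in H_j,\ |x|+j\leq m\},
\]
with $(x,h)\sim(x',h')$ when $x\sim x'$ and $h\sim h'$. The degree of $G$ is bounded in terms of $D$ and $q$. Its vertices of level $0$ span a copy of $L$. Choosing $m=m_i\to\infty$ gives the sequence $(G_i)$.

\begin{lem}\label{lem:fold}
The inclusion $L\subset G$ is isometric. At every scale $\theta\geq1$ it induces isomorphisms on all $\pi_{k,\theta}$ and a homotopy equivalence of Rips complexes.
\end{lem}

\begin{proof}
Let $G^{(j)}$ be the subgraph spanned by the levels at most $j$. For $j\geq1$, define $r\colon G^{(j)}\to G^{(j-1)}$ by $r(x,h)=(x,\pi h)$ on level $j$, and by the identity elsewhere. By the definition of $T$, in $G^{(j)}$ we have
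\[
v\sim w\ \Longrightarrow\ r(v)\sim w.
\]
Applying this twice shows that $r$ is a graph map. So $G^{(j-1)}$ is a $1$-Lipschitz retract of $G^{(j)}$, and is isometrically embedded.

Applying the implication to the first edge of a geodesic gives $d(rv,w)\leq\max\{1,d(v,w)\}$. Thus, at any scale $\theta\geq1$, the map $r$ is pointwise adjacent to the identity, and contiguous to it on the Rips complex. It is therefore a homotopy inverse to the inclusion in both senses. Induct on $j$.
\end{proof}

\begin{lem}\label{lem:gap}
The sequence $(G_i)$ is a superexpander.
\end{lem}

\begin{proof}
The graph $G$ is connected by Lemma~\ref{lem:fold}. Let $A=\{o\}\times H_m$, which spans a copy of $H_m$. For $x\neq o$, choose a neighbour $x^-$ with $|x^-|=|x|-1$, and put $o^-=o$. For a vertex $v=(x,h)\notin A$, set
\[
N(v)=\{(x^-,h')\mid\pi(h')=h\}.
\]
This is a set of at least $q$ neighbours of $v$ in $G$, all one level higher. Every vertex belongs to at most $D+1$ of the sets $N(v)$.

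Let $\varphi\colon G\to Y$ and $y\in Y$, and put $F(v)=\|\varphi(v)-y\|$. For $v\notin A$,
\[
F(v)\leq\frac1{|N(v)|}\sum_{w\in N(v)}F(w)+\frac1{|N(v)|}\sum_{w\in N(v)}\|\varphi(v)-\varphi(w)\|.
\]
The inequalities of Minkowski and Jensen give
\[
\|F\|_{\ell^2(G\setminus A)}\leq\sqrt{\tfrac{D+1}{q}}\,\|F\|_{\ell^2(G)}+\mathcal E(\varphi)^{1/2}
\leq\tfrac12\|F\|_{\ell^2(G)}+\mathcal E(\varphi)^{1/2}.
\]
Hence $\|F\|_{\ell^2(G)}\leq2\|F\|_{\ell^2(A)}+2\mathcal E(\varphi)^{1/2}$. Take the infimum over $y$. If $C$ is the constant in \eqref{eq:poincare} for the graphs $H_m$, we obtain \eqref{eq:poincare} for $G$ with constant $4(\sqrt C+1)^2$.
\end{proof}

\subsection{Realisation as level sets}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The first paragraph follows from Lemmas~\ref{lem:fold} and~\ref{lem:gap}. When $L$ is a point, $G$ is the subgraph $T_m$ of $T$ spanned by the levels at most $m$. It remains to realise the $T_m$ as level sets.

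Regard $\bigsqcup_jH_j$ as a rooted tree with parent map $\pi$, and let $X$ be the set of its vertices and ends. For $v\neq w$ put $d(v,w)=2^{-\ell}$, where $\ell$ is the level of their last common ancestor; a vertex counts as its own ancestor. Then $X$ is a compact ultrametric space.

The elementary matrices act isometrically on $X$ by left multiplication. Colour the edges of the tree properly with finitely many colours. For each colour, take the involution that swaps the endpoints of every edge of that colour and fixes everything else. It is a homeomorphism, since vertices are isolated and a vertex of level $j$ moves by at most $2^{1-j}$. Let $S$ consist of these matrices and involutions.

Let $\mathrm{tr}\colon X\to T_m$ replace each point above level $m$ by its ancestor at level $m$. It sends the endpoints of a jump to adjacent vertices, and for $v\neq w$
\[
d_{T_m}(\mathrm{tr}\,v,\mathrm{tr}\,w)\leq2\max\{m-\ell,0\}\leq2\cdot2^md(v,w).
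\]
So $\mathrm{tr}$ is $2$-Lipschitz on $(X,\delta^{2^m})$. Conversely, every edge of $T_m$ is a composite of at most two jumps, and $\delta^{2^m}(v,\mathrm{tr}\,v)\leq1$ for all $v\in X$. Thus $T_m$ and $(X,\delta^{2^m})$ are uniformly quasi-isometric.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} D.~V. Anosov and A.~B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970).
\bibitem{BCW} H. Barcelo, V. Capraro and J.~A. White, \emph{Discrete homology theory for metric spaces}, Bull. Lond. Math. Soc. 46 (2014).
\bibitem{BKLW} H. Barcelo, X. Kramer, R. Laubenbacher and C. Weaver, \emph{Foundations of a connectivity theory for simplicial complexes}, Adv. in Appl. Math. 26 (2001).
\bibitem{CK} D. Carranza and K. Kapulkin, \emph{Cubical setting for discrete homotopy theory, revisited}, Compos. Math. 160 (2024); arXiv:2202.03516.
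\bibitem{Cos} M. Coste, \emph{An introduction to o-minimal geometry}, Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.
\bibitem{DI} D. Dugger and D.~C. Isaksen, \emph{Topological hypercovers and $\mathbb A^1$-realizations}, Math. Z. 246 (2004).
\bibitem{FNvL} D. Fisher, T. Nguyen and W. van Limbeek, \emph{Rigidity of warped cones and coarse geometry of expanders}, Adv. Math. 346 (2019).
\bibitem{GRW} S. Galatius and O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. 31 (2018).
\bibitem{Gil} P. Gillespie, \emph{Vietoris thickenings and complexes are weakly homotopy equivalent}, J. Appl. Comput. Topol. 8 (2024).
\bibitem{GM} D. Groves and J.~F. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).
\bibitem{Lan} F. Lange, \emph{Coarse homotopy theory and shape theory}, arXiv:2606.14212.
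\bibitem{MS} S. Marde\v si\'c and J. Segal, \emph{Shape theory}, North-Holland, 1982.
\bibitem{NW} R. Nowakowski and P. Winkler, \emph{Vertex-to-vertex pursuit in a graph}, Discrete Math. 43 (1983).
\bibitem{Opp} I. Oppenheim, \emph{Banach property (T) for $\mathrm{SL}_n(\ZZ)$ and its applications}, Invent. Math. 234 (2023); arXiv:2207.04407.
\bibitem{OU} J.~C. Oxtoby and S.~M. Ulam, \emph{Measure-preserving homeomorphisms and metrical transitivity}, Ann. of Math. 42 (1941).
\bibitem{Roe} J. Roe, \emph{Warped cones and property A}, Geom. Topol. 9 (2005).
\bibitem{Saw} D. Sawicki, \emph{Warped cones, (non-)rigidity, and piecewise properties}, with an appendix by D. Kielak and D. Sawicki, Proc. Lond. Math. Soc. 118 (2019).
\bibitem{Tamm} M. Tamm, \emph{Subanalytic sets in the calculus of variation}, Acta Math. 146 (1981).
\bibitem{Vig} F. Vigolo, \emph{Discrete fundamental groups of warped cones and expanders}, Math. Ann. 373 (2019); arXiv:1710.04955. Numbering refers to the arXiv version.
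\bibitem{Vig2} F. Vigolo, \emph{Fundamental groups as limits of discrete fundamental groups}, Bull. Lond. Math. Soc. 50 (2018); arXiv:1710.07207.
\end{thebibliography}

\end{document}
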